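\documentclass[a4paper,10pt]{article}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\DeclareMathSymbol{\Be}{\mathalpha}{cyr}{"42}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\title{Local-global principles for homogeneous spaces over global function fields by the fibration method}
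\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Let $K$ be a global function field. Demarche and Harari showed that the Brauer--Manin pairing controls the Hasse principle, weak approximation and strong approximation for homogeneous spaces of reductive $K$-groups with reductive stabilizers. We give a short proof of their three theorems, including the exact sequences. Two fibrations reduce everything to class field theory for tori and to the Galois cohomology of semisimple groups.

\section{Introduction}

Let $K$ be a global field of characteristic $p>0$, with ring of ad\`eles $\A$. Let $X$ be a homogeneous space of a reductive $K$-group $G$, with reductive geometric stabilizers. One wants to know when an adelic point on $X$ forces the existence of a rational point. One also wants to know which local points can be approximated by rational ones, either at finitely many places or in the adelic topology.

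Over number fields, the Brauer--Manin pairing answers these questions. This is due to Sansuc \cite{San} and Borovoi \cite{Bor} for the Hasse principle and weak approximation. For strong approximation it is due to Colliot-Th\'el\`ene and Xu \cite{CTX}, Harari \cite{Ha}, and Borovoi and Demarche \cite{BD}; see also \cite{Dem}.

Over function fields, the corresponding results are Theorems 2.5, 4.1 and 5.8 of Demarche and Harari \cite{DH1}. Other classes of groups and stabilizers have since been studied by Thang \cite{Tha2} and \DJ onlagi\'c \cite{Don1,Don2}. The proof in \cite{DH1} constructs an abelianization map from the points of $X$ to the hypercohomology of a three-term complex of tori. It then compares the Brauer--Manin pairing with cup-products and Poitou--Tate pairings, and extends the duality theorems of \cite{DH2} to that complex. We know of no other proof of the strong approximation theorem.

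The proof below needs no abelianization map, no complex of tori and no result of \cite{DH1} or \cite{DH2}. It uses a diagram
$$X\xleftarrow{\ \pi\ }Z\xrightarrow{\ q\ }Y.$$
Here $\pi$ is a torsor under a quasi-trivial torus, $Y$ is a torsor under a torus, and the fibres of $q$ are homogeneous spaces of a simply connected group with semisimple stabilizers. This device is Borovoi's (\cite{Bor}, see also \cite{BCS}). Its use for strong approximation is due to Borovoi and Demarche \cite{BD}, whose paper is the closest to ours. The introduction of \cite{DH1} doubts that such a method can work over function fields. Our contribution is to show that it does, and that it gives the complete exact sequences. The main points are the following.

\begin{itemize}
\item Every algebraic Brauer class on $Z$ is given by a cocycle of units of $Y$. Evaluating these units in the id\`ele class group gives the Hasse principle (Theorem~\ref{hp}), with no comparison of pairings.

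\item Weak approximation (Theorem~\ref{wa}) and strong approximation away from a non-empty set of places are two cases of one statement, Proposition~\ref{away}. It amounts to Pontryagin duality for one profinite group.

\item For the full adelic space (Theorem~\ref{sa}), finitely many transcendental classes must be extended from a fibre of $q$ to $Z$. This is possible because $K$ has strict cohomological dimension $2$. The reciprocity map is not surjective, but its cokernel $\wh\Z/\Z$ is uniquely divisible, and this is enough to descend from $Z$ to $X$.
\end{itemize}

One equality stated as a consequence of the exact sequence in \cite[Theorem 5.8(1)]{DH1} involves the whole group $\Br X$ and is only an inclusion. Remark~\ref{counter} gives a counterexample to the equality. Every other assertion of the three theorems is proved here.

\paragraph{Notation and conventions.}
Let $k$ be the field of constants of $K$ and $\Omega$ its set of places. We identify $\Br K_v$ with $\Q/\Z$. For any subset $S\subset\Omega$, finite or not, $\A^S$ is the restricted product of the $K_v$ for $v\notin S$, and $K_S=\prod_{v\in S}K_v$. Closures are written $\cl(\,\cdot\,)$. A \emph{character} of a topological group is a continuous homomorphism to a finite subgroup of $\Q/\Z$. For a discrete abelian group $A$ we put $A^D=\Hom(A,\Q/\Z)$ and $A^\star=\Hom(A,\Z)$.

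A field $F$ has separable closure $F^s$ and absolute Galois group $\Gamma_F$. A bar denotes base change to $F^s$. Cohomology of group schemes is fppf cohomology. Reductive groups are smooth and connected. Such a group $G$ has derived group $G^{\rm ss}$, toric quotient $G^{\rm tor}=G/G^{\rm ss}$ and module of algebraic characters $\wh G$. The simply connected cover $\Gsc\to G^{\rm ss}$ has kernel $\mu_G$, and $\Gsc$ acts on $G$-varieties through $G$. We write $\Sha^2(\wh T)$ for the group of everywhere locally trivial classes in $H^2(K,\wh T)$.

As usual $\Br_1X=\ker[\Br X\to\Br\ov X]$. If $X$ is a homogeneous space of $G$ with reductive stabilizers, put
$$N(\ov X)=\ker[\Br\ov X\to\Br\ov G],$$
the arrow being induced by an orbit map. Two orbit maps differ by a translation of $\ov G$, so this subgroup is well defined and Galois-stable. Its inverse image in $\Br X$ is the group $\Br_1(X,G)$ of \cite{BD}. A subscript $e$ denotes the classes that vanish at a rational point $e$. Finally,
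$$\Be(X)=\ker\Big[\Br X/\Br K\to\prod_{v}\Br X_{K_v}/\Br K_v\Big].$$
For $x\in X(\A^S)$, we write $\BM(x)$ for the homomorphism $\alpha\mapsto\sum_{v\notin S}\alpha(x_v)$.

\paragraph{Classical results.}
The arithmetic input concerns a $K$-torus $T$ and a semisimple $F$-group $M$, where $F$ is $K$ or some $K_v$. Let $\ov C=(\A\otimes_KK^s)^*/K^{s*}$ be the id\`ele class module, and put
$$C(T)=\Hom_{\Gamma_K}(\wh T,\ov C),\qquad C_T=T(\A)/T(K)\subset C(T).$$

\begin{itemize}
\item[(T1)] $H^3(F,A)=0$ for every discrete $\Gamma_F$-module $A$ \cite[7.2.5 and 8.3.17]{NSW}.

\item[(T2)] (Tate--Nakayama.) Cup-product identifies $H^2(K_v,\wh T)$ with the group of characters of $T(K_v)$, and $H^2(K,\wh T)$ with the group of characters of $C(T)$ \cite[I.2.4, I.4.6, I.4.7]{Mil}.

\item[(T3)] $C_T$ is open of finite index in $C(T)$. The map $\deg:C_T\to\wh T(K)^\star$ given by $\deg(t)(\chi)=\sum_v[k(v):k]\,v(\chi(t_v))$ has profinite kernel \cite[Ch.~IV]{Oes}.

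\item[(S1)] $H^1(F,M^{\rm sc})=1$ \cite{Har,BT}, and the coboundary $H^1(F,M)\to H^2(F,\mu_M)$ is bijective (\cite{Tha1}, \cite[\S5]{GA}).

\item[(S2)] (Douai.) Every gerbe over $F$ whose band is locally represented by a semisimple group is neutral (\cite{Dou}; see also \cite[Cor.~3.8 and \S5]{GA}).

\item[(S3)] For $\mu$ finite of multiplicative type, cup-product gives $H^2(K_v,\mu)=\wh\mu(K_v)^D$ \cite[III.6.10]{Mil}. The sequence $H^2(K,\mu)\to\bigoplus_vH^2(K_v,\mu)\to\wh\mu(K)^D$ is exact \cite{Ces}.

\item[(S4)] Simply connected semisimple $K$-groups satisfy weak approximation \cite{Pra}.
\end{itemize}

By (T2) and (T3), the finite group $C(T)/C_T$ is dual to $\Sha^2(\wh T)$, and $C_T$ has character group $H^2(K,\wh T)/\Sha^2(\wh T)$. For each $v$, the group $\deg T(K_v)$ has finite index in $\wh T(K)^\star$, as one sees by evaluating cocharacters at a uniformizer. If $P$ is a quasi-trivial torus, then $\Sha^2(\wh P)=0$ by Shapiro's lemma and Chebotarev's theorem.

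\smallskip

We also use some geometric facts. For reductive groups $H\subset G$ over any field $F$, Sansuc \cite[Prop.~6.10]{San} gives an exact sequence, functorial in the pair $(G,H)$:
\begin{equation}\label{sansuc}
\wh G(F)\to\wh H(F)\to\Pic(G/H)\to\Pic G\to\Pic H\to\Br(G/H)\to\Br G.
\end{equation}
A semisimple group $M$ has only constant units, and $\Pic M=\wh{\mu_M}(F)$ \cite[6.5 and 6.9]{San}. As a variety, $\ov H$ is the product of $\ov H{}^{\rm ss}$ and a split torus, so $\Pic\ov H=\Pic\ov H{}^{\rm ss}$.

Let $W$ be a smooth geometrically integral $F$-variety.
\begin{itemize}
\item[(B1)] $\Br W$ injects into $\Br F(W)$ \cite{Gro}. By Mayer--Vietoris, $\Br$ is therefore a Zariski sheaf on $W$.

\item[(B2)] Suppose $\Pic\ov W=0$. The Hochschild--Serre spectral sequence gives $\Br_1W=H^2(F,F^s[W]^*)$ and an exact sequence $\Br W\to(\Br\ov W)^{\Gamma_F}\to H^3(F,F^s[W]^*)$.

\item[(B3)] If $F=K$, then $\Br W_{K^s}\to\Br W_{K_v^s}$ is injective. Indeed $K_v^s$ is separable over $K^s$, so it is a filtered union of smooth $K^s$-algebras, and each of these has a $K^s$-point.
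\end{itemize}

\section{Two fibrations and the Hasse principle}

From now on $X$ is a homogeneous space of a reductive $K$-group $G$, with reductive geometric stabilizers.

There is a central extension $G_1$ of $G$ by a torus such that $G_1^{\rm ss}=\Gsc$ \cite[\S3]{CT}. The stabilizers in $G_1$ are again reductive. The torsor $\ov G_1\to\ov G$ has a rational section, so $\Br\ov G\to\Br\ov G_1$ is injective by (B1), and $\Br_1(X,G_1)=\Br_1(X,G)$. None of our theorems is affected if $G$ is replaced by $G_1$. So \emph{we assume throughout that $G^{\rm ss}=\Gsc$}. In particular $\Pic\ov G=0$.

\begin{prop}\label{fib}
There are a quasi-trivial torus $P$, a homomorphism of tori $j:P\to T$, a $T$-torsor $Y$ over $K$, and smooth surjective morphisms $\pi:Z\to X$ and $q:Z\to Y$ with the following properties, which persist over any extension of $K$.

a) $\pi$ is a $G$-equivariant $P$-torsor. Thus $Z$ is a homogeneous space of $G'=G\times P$, and $G'\to G$ induces isomorphisms on stabilizers.

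b) $q(tz)=j(t)q(z)$ for $t\in P$, and the fibres of $q$ are the $\Gsc$-orbits. The stabilizer of a point in $\Gsc$ is the derived group of its stabilizer in $G'$.

c) $\Pic\ov Z=0$ and $K^s[Z]^*=K^s[Y]^*$.
\end{prop}

\begin{proof}
Choose a finite extension $L\subset K^s$ of $K$ and a point $x\in X(L)$ whose stabilizer $H$ has split toric quotient. Then $W=G_L/H^{\rm ss}\to X_L$ is a $G_L$-equivariant torsor under $H^{\rm tor}$. Using Weil restriction, put
$$P=R_{L/K}H^{\rm tor},\qquad Z=X\times_{R_{L/K}X_L}R_{L/K}W.$$
This gives a).

Let $z\in Z(K^s)$ lie above $x$. Its stabilizer $H'\subset\ov G\times\ov P$ is the graph of a homomorphism $\ov H\to\ov P$. The scheme-theoretic kernel of this homomorphism contains $\ov H{}^{\rm ss}$. It is no larger, because it fixes the image of $z$ under the equivariant $X_L$-morphism $Z_L\to W$. Hence $H'\cap\ov G{}^{\rm sc}=(H')^{\rm ss}$, so $(H')^{\rm tor}$ embeds in $(\ov{G'})^{\rm tor}$. Every algebraic character of $H'$ therefore extends to $\ov{G'}$, and \eqref{sansuc} gives $\Pic\ov Z=0$.

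Put $Y=\Spec K[Z]^{\Gsc}$. Over $K^s$, the natural map $q:Z\to Y$ is the projection from $\ov{G'}/H'$ to the torus $(\ov{G'})^{\rm tor}/(H')^{\rm tor}$. Let $T$ be the quotient of $(G')^{\rm tor}$ that acts faithfully on $Y$, and let $j:P\to T$ be the natural map. This gives b). Finally, a unit on $\ov Z$ is constant on the $\Gsc$-orbits, so it comes from $\ov Y$.
\end{proof}

We fix these data for the rest of the paper. By Hilbert's Theorem 90, $\pi$ has sections locally for the Zariski topology.

\begin{lem}\label{lift}
The maps $\pi$ and $q$ are surjective on $K$-points. For every $S\subset\Omega$, they are open and surjective on $\A^S$-points.
\end{lem}

\begin{proof}
Let $F$ be $K$ or $K_v$. The local sections show that $\pi$ is surjective on $F$-points. Let $V$ be the fibre of $q$ over an $F$-point. The $\Gsc$-torsors equipped with an equivariant map to $V$ form a gerbe with semisimple band. By (S2) there is such a torsor over $F$, and by (S1) it is trivial. So $V(F)\neq\emptyset$.

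Both morphisms are smooth with geometrically integral fibres. Hence they are open on $K_v$-points, and surjective on integral points for almost all $v$, by Lang--Weil and Hensel's lemma. The adelic statement follows.
\end{proof}

Each unit $u$ of $\ov Y$ satisfies $u(ty)=\chi_u(t)u(y)$ for a unique $\chi_u\in\wh T$. This gives an exact sequence
\begin{equation}\label{units}
1\to K^{s*}\to K^s[Y]^*\to\wh T\to0.
\end{equation}
By (B2) and Proposition~\ref{fib} c), we have $\Br_1Z=\Br_1Y=H^2(K,K^s[Y]^*)$. We write $[\beta]\in H^2(K,\wh T)$ for the image of an element $\beta$ of this group. Since $\ov P$ is split, (B2) also gives
\begin{equation}\label{prod}
\Br_1(P\times Z)=H^2(K,\wh P)\oplus\Br_1Z,
\end{equation}
where the second component is restriction to $1\times Z$. Let $m,\pr:P\times Z\to Z$ be the action and the projection.

\begin{lem}\label{desc}
The following statements hold over $K$ and over any extension of $K$.

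a) The map $\pi^*:\Br X\to\Br Z$ is injective, with image $\{\gamma:\ m^*\gamma=\pr^*\gamma\}$.

b) For $\beta\in\Br_1Z$ we have $m^*\beta-\pr^*\beta=(j^*[\beta],0)$ in \eqref{prod}. Consequently
$$\pi^*\Br_1X=\{\beta\in\Br_1Z:\ j^*[\beta]=0\}.$$
\end{lem}

\begin{proof}
a) Choose sections $s_i:U_i\to Z$ on an open cover of $X$. Injectivity follows from (B1), and $\pi\circ m=\pi\circ\pr$ gives one inclusion. Conversely, suppose $m^*\gamma=\pr^*\gamma$. Since $P\times Z=Z\times_XZ$, two morphisms to $Z$ with the same projection to $X$ pull $\gamma$ back to the same class. By (B1) the classes $s_i^*\gamma$ thus glue to some $\alpha\in\Br X$. On $\pi^{-1}(U_i)$ we have $\pi^*\alpha=(s_i\pi)^*\gamma=\gamma$, so $\pi^*\alpha=\gamma$.

b) The formula comes from the identity $u(q(tz))=\chi_u(j(t))\,u(q(z))$. By a) over $K^s$, a class $\alpha$ is algebraic if and only if $\pi^*\alpha$ is. The last assertion now follows from a).
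\end{proof}

\begin{theo}[{\cite[Theorem 2.5]{DH1}}]\label{hp}
Let $X$ be a homogeneous space of a reductive $K$-group, with reductive geometric stabilizers. Then $X(K)\neq\emptyset$ if and only if some point of $X(\A)$ is orthogonal to $\Be(X)$.
\end{theo}

\begin{proof}
Necessity is the reciprocity law. Let $x\in X(\A)$ be orthogonal to $\Be(X)$. Lift it to $z\in Z(\A)$ and put $y=q(z)$. Evaluation at $y$ is a Galois-equivariant map $K^s[Y]^*\to(\A\otimes_KK^s)^*$. By \eqref{units} it induces a map $\wh T\to\ov C$, that is, an element $c_y\in C(T)$. The natural map
$$\bigoplus_v\Br K_v=H^2(K,(\A\otimes_KK^s)^*)\to H^2(K,\ov C)=\Q/\Z$$
is the sum of the invariants. Therefore
$$\sum_v\beta(y_v)=[\beta]\cup c_y\qquad\text{for all }\beta\in\Br_1Y.$$

Let $b\in\Sha^2(\wh T)$. By (T1) and \eqref{units}, we have $b=[\beta]$ for some $\beta\in\Br_1Y$, and $\beta$ becomes constant over every $K_v$. Since $j^*b\in\Sha^2(\wh P)=0$, Lemma~\ref{desc} gives $q^*\beta=\pi^*\alpha$, where $\alpha$ also becomes constant over every $K_v$. Hence $b\cup c_y=\sum_v\alpha(x_v)=0$.

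As $\Sha^2(\wh T)$ is dual to $C(T)/C_T$, it follows that $c_y$ is the class of some $t\in T(\A)$. Evaluation at $t^{-1}y$ then sends every unit of $\ov Y$ into $K^s$. The units span $K^s[Y]$, so it sends $K[Y]$ into $\A\cap K^s=K$. Thus $t^{-1}y\in Y(K)$. By Lemma~\ref{lift}, $Z$ has a rational point, and so does $X$.
\end{proof}

\section{The fibres and their Brauer groups}

Let $F$ be $K$ or $K_v$, and let $V$ be the fibre of $q$ over a point of $Y(F)$. Put
$$\Phi(V)=\Br_1(V,\Gsc)/\Br F.$$
The next proposition follows the argument used over number fields in \cite[\S3]{CTX}.

\begin{prop}\label{ss}
a) The group $\Phi(V)$ is finite.

b) If $F=K_v$ and $z\in V(F)$, every element of $\Phi(V)^D$ has the form $\gamma\mapsto\gamma(z')-\gamma(z)$ with $z'\in V(F)$.

c) If $F=K$, every point of $V(\A)$ orthogonal to $\Phi(V)$ lies in $\Gsc(\A)\cdot V(K)$.

d) If $F=K$ and $S\neq\emptyset$, then $V(\A^S)=\Gsc(\A^S)\cdot V(K)$.
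\end{prop}

\begin{proof}
Fix $z\in V(F)$. Then $V=\Gsc/M$ with $M$ semisimple; put $\mu=\mu_M$. Since $\Br_1\Gsc=\Br F$ by (B2), normalizing classes at $z$ identifies $\Phi(V)$ with $\ker[\Br V\to\Br\Gsc]$. By \eqref{sansuc} this kernel is isomorphic to $\Pic M=\wh\mu(F)$. This proves a).

Let $\delta\in H^2(V,\mu)$ be the coboundary of the $M$-torsor $\Gsc\to V$. It vanishes on $\Gsc$, so $\chi_*\delta\in\Phi(V)$ for every $\chi\in\wh\mu(F)$. By (S1), evaluation of $\delta$ is a bijection
\begin{equation}\label{orbits}
\Gsc(F)\backslash V(F)=H^1(F,M)\xrightarrow{\ \sim\ }H^2(F,\mu).
\end{equation}
When $F=K$, the same holds over each completion.

b) By \eqref{orbits} and (S3), every element of $\wh\mu(F)^D$ has the form $\chi\mapsto(\chi_*\delta)(z')$. In particular the map $\wh\mu(F)\to\Phi(V)$, $\chi\mapsto\chi_*\delta$, is injective. The two groups have the same order, so it is bijective, and b) follows.

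c) and d) Let $(z_v)\in V(\A^S)$, with $S=\emptyset$ in case c). By Lang's theorem and Hensel's lemma, for almost all $v$ the integral points of $\Gsc$ act transitively on those of $V$. In particular $(\delta(z_v))$ lies in $\bigoplus_{v\notin S}H^2(K_v,\mu)$. In case c) this family is orthogonal to $\wh\mu(K)$ by assumption. In case d) we make it so by adding a component at one place $w\in S$, which is possible because $\wh\mu(K_w)^D\to\wh\mu(K)^D$ is onto.

By (S3) and \eqref{orbits}, there is then $z'\in V(K)$ with $z_v=g_vz'$ and $g_v\in\Gsc(K_v)$ for all $v\notin S$. By the transitivity on integral points, almost all $g_v$ can be taken integral.
\end{proof}

We now compare the transcendental classes on $V$, $Z$ and $X$. For related statements in characteristic zero, see \cite{BD}.

\begin{prop}\label{trans}
a) Restriction to $V$ is an isomorphism $\Br_1(Z_F,G')/\Br_1Z_F\to\Phi(V)$.

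b) The map $\beta\mapsto j^*[\beta]$ on $\Br_1Z$ extends to a homomorphism $r:\Br_1(Z,G')\to H^2(K,\wh P)$ with kernel $\pi^*\Br_1(X,G)$, such that
$$\gamma(tz)=\gamma(z)+r(\gamma)\cup t\qquad(t\in P(K_v),\ z\in Z(K_v)).$$
\end{prop}

\begin{proof}
The groups $\Gsc$, $G'$ and $G$ have trivial geometric Picard groups. By \eqref{sansuc}, each of $N(\ov V)$, $N(\ov Z)$ and $N(\ov X)$ is thus the Picard group of the corresponding geometric stabilizer. On stabilizers, the equivariant maps $V\to Z\to X$ induce the inclusion of the derived group, followed by an isomorphism. So the pull-back maps
\begin{equation}\label{N}
N(\ov X)\to N(\ov Z)\to N(\ov V)
\end{equation}
are isomorphisms of Galois modules.

a) We have $\Pic\ov Z=0$, and $\Pic\ov V=0$ by \eqref{sansuc}. The units of $\ov V$ are constant, so $\Br_1V=\Br F$. By (B2) and (T1), the map in question is $N(\ov Z)^{\Gamma_F}\to N(\ov V)^{\Gamma_F}$, which is bijective.

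b) Let $\gamma\in\Br_1(Z,G')$. By \eqref{N}, its image in $\Br\ov Z$ comes from $\ov X$. So $m^*\gamma-\pr^*\gamma$ is algebraic. It vanishes on $1\times Z$, hence it equals $(r(\gamma),0)$ in \eqref{prod} for a unique $r(\gamma)$. Evaluating at $(t,z)$ gives the formula. By Lemma~\ref{desc}, $r$ extends the given map, and its kernel consists of the classes that come from $\Br X$. Finally, $\pi^*\alpha\in\Br_1(Z,G')$ if and only if $\alpha\in\Br_1(X,G)$, because $G'\to G$ has a section.
\end{proof}

\section{Weak approximation}

From now on $X=G/H$ has a rational point $e$. Choose a point of $Z(K)$ above it, again written $e$, and use $q(e)$ to identify $Y$ with $T$. Then \eqref{units} splits, so $\Br_{1,e}Z=H^2(K,\wh T)$. A class $b$ in this group takes the value $b\cup q(z)$ at a point $z$.

For a non-empty subset $S\subset\Omega$, finite or not, put
$$\Br_SX=\ker\Big[\Br_eX\to\prod_{v\in S}\Br X_{K_v}\Big].$$
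By (B3), all its elements are algebraic. In particular it equals the group $\Br_S(X,G)=\Br_SX\cap\Br_{1,e}(X,G)$ of \cite{DH1}. Lemma~\ref{desc}, over $K$ and over the $K_v$, gives
\begin{equation}\label{dict}
\begin{gathered}
\Br_SX=\{b\in H^2(K,\wh T):\ j^*b=0\text{ and }b_v=0\text{ for all }v\in S\},\\
\Be(X)=\Br_\Omega X=\Sha^2(\wh T)=\Be(Z).
\end{gathered}
\end{equation}

\begin{prop}\label{away}
For every non-empty $S\subset\Omega$, the map
$$\BM:X(\A^S)\to(\Br_SX/\Be(X))^D$$
is surjective, and $\BM^{-1}(0)=\cl\big(\Gsc(\A^S)\cdot X(K)\big)$.
\end{prop}

\begin{proof}
Put $E=T(K)\cdot j(P(\A^S))$ and $Q=T(\A^S)/\cl(E)$. Then $Q$ is the quotient of $C_T$ by the closed subgroup generated by $j(P(\A))$ and the $T(K_v)$ for $v\in S$. Since $S\neq\emptyset$, the image of the profinite group $\ker(\deg)$ has finite index in $Q$. So $Q$ is profinite.

By (T2), a class $b\in H^2(K,\wh T)$ defines a character of $Q$ if and only if $b_v=0$ for $v\in S$ and $j^*b$ lies in $\Sha^2(\wh P)=0$. By \eqref{dict} and Pontryagin duality, $Q=(\Br_SX/\Be(X))^D$. Under this identification, $\BM\circ\pi$ is the composite $Z(\A^S)\to T(\A^S)\to Q$. Hence $\BM$ is surjective by Lemma~\ref{lift}, and $\pi^{-1}(\BM^{-1}(0))=q^{-1}(\cl(E))$.

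By Proposition~\ref{ss} d),
$$q^{-1}(E)=P(\A^S)\cdot\Gsc(\A^S)\cdot Z(K)=\pi^{-1}\big(\Gsc(\A^S)\cdot X(K)\big).$$
Since $q$ and $\pi$ are continuous and open, taking inverse images commutes with closure. As $\pi$ is surjective, the result follows.
\end{proof}

For a finite set of places $\Sigma$, put $\Be_\Sigma(X)=\Br_{\Omega\smallsetminus\Sigma}X$. Let $\Be_\omega(X)$ be the union of these groups.

\begin{theo}[{\cite[Theorem 4.1]{DH1}}]\label{wa}
Let $X=G/H$ with $G$ and $H$ reductive. For every finite set of places $\Sigma$, the map $\BM:X(K_\Sigma)\to(\Be_\Sigma(X)/\Be(X))^D$ is surjective, and $\BM^{-1}(0)=\cl(X(K))$. Consequently $X(K)$ is dense in the set of points of $\prod_vX(K_v)$ orthogonal to $\Be_\omega(X)$.
\end{theo}

\begin{proof}
Apply Proposition~\ref{away} with $S=\Omega\smallsetminus\Sigma$. By (S4), $X(K)$ is dense in $\Gsc(K_\Sigma)\cdot X(K)$. For the last assertion, note that a point orthogonal to $\Be_\omega(X)$ projects into $\BM^{-1}(0)$ for every $\Sigma$.
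\end{proof}

\section{Strong approximation}

It remains to treat the case $S=\emptyset$. Let $U(X)=K[X]^*/K^*$, a free abelian group of finite rank. Writing $\wedge$ for profinite completion, put
$$B(X)=\Br_{1,e}(X,G)/\Be(X),\qquad\Delta(X)=U(X)^\star_\wedge/U(X)^\star=\Hom(U(X),\wh\Z/\Z).$$
Note that $\wh\Z/\Z$ is a $\Q$-vector space.

A unit $u$ with $u(e)=1$ and an element $a\in\Q/\Z=H^2(k,\Z)$ define a cyclic algebra $a\cup u\in\Br_{1,e}X$. The dual of the resulting map $U(X)\otimes\Q/\Z\to B(X)$ is a continuous homomorphism $\deg:B(X)^D\to\Hom(U(X),\wh\Z)$. Reducing it modulo $\Z$ gives
$$\partial:B(X)^D\to\Delta(X).$$
These maps are functorial for pointed homogeneous spaces. The formula for the invariant of an unramified cyclic algebra shows that $\deg\BM(x)$ is $u\mapsto\sum_v[k(v):k]\,v(u(x_v))$. This is an integer, so $\partial\circ\BM=0$.

We use the same notation for $Z$ under $G'$, and for a torus $R$ acting on itself. In the latter case $U(R)=\wh R(K)$ and $B(R)=H^2(K,\wh R)/\Sha^2(\wh R)$.

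\begin{lem}\label{torus}
For every $K$-torus $R$, we have $\Delta(R)=\Hom_K(\Gm,R)\otimes\wh\Z/\Z$, and the sequence
$$0\to R(\A)/R(K)\xrightarrow{\BM}B(R)^D\xrightarrow{\partial}\Delta(R)\to0$$
is exact.
\end{lem}

\begin{proof}
For any subgroup $\Lambda$ of finite index in $\wh R(K)^\star$, we have $\Lambda\otimes\wh\Z/\Z=\Delta(R)$. Taking $\Lambda=\Hom_K(\Gm,R)$ gives the first assertion.

Now take $\Lambda=\deg C_R$. By (T3), $C_R\simeq C^0\times\Lambda$ with $C^0$ profinite. The character group of $C_R$ is $B(R)$, so $B(R)^D=C^0\times(\Lambda\otimes\wh\Z)$. By continuity, $\deg$ is the second projection. Exactness follows.
\end{proof}

\begin{theo}[{\cite[Theorem 5.8]{DH1}}]\label{sa}
Let $X=G/H$ with $G$ and $H$ reductive. Let $S_0$ be a finite set of places outside which $\Gsc$ has strong approximation, so that $\cl\big(\Gsc(K)\cdot\Gsc(K_{S_0})\big)=\Gsc(\A)$.
\begin{enumerate}
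\item The sequence of pointed topological spaces
$$1\to\Gsc(\A)\cdot X(K)\to X(\A)\xrightarrow{\BM}\big(\Br_{1,e}(X,G)/\Be(X)\big)^D\xrightarrow{\partial}U(X)^\star_\wedge/U(X)^\star\to1$$
is exact. Hence $X(\A)^{\Br X}\subset X(\A)^{\Br_1(X,G)}=\Gsc(\A)\cdot X(K)$, and $X(\A^{S_0})^{\Br X}$ lies in the closure of $X(K)$.

\item For every non-empty finite set of places $S$, the sequence
$$1\to\cl\big(\Gsc(K_{S_0})\cdot X(K)\big)\to X(\A^S)\xrightarrow{\BM}\big(\Br_SX/\Be(X)\big)^D\to1$$
is exact. If $S_0\subset S$, its first term is the closure of $X(K)$ in $X(\A^S)$.
\end{enumerate}
\end{theo}

\begin{proof}
Part 2 follows from Proposition~\ref{away}, since $\Gsc(K_{S_0})\cdot X(K)$ is dense in $\Gsc(\A^S)\cdot X(K)$. The last assertion of part 1 follows from the exact sequence, after completing a point of $X(\A^{S_0})$ by $e$ at the places of $S_0$. We now prove exactness in part 1.

The sequence is a complex. Indeed, let $\alpha\in\Br_1(X,G)$ and $x_v\in X(K_v)$. The pull-back of $\alpha$ to $\Gsc_{K_v}$ by $g\mapsto gx_v$ is algebraic, hence constant by (B2). So $\BM$ is constant on $\Gsc(\A)$-orbits, and it vanishes on $X(K)$ by reciprocity.

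\medskip

\emph{Step 1: exactness for $Z$.}
The group $B(T)$ is a subgroup of $B(Z)$, with quotient $\Phi=\Br_1(Z,G')/\Br_1Z$. This quotient is finite by Propositions \ref{ss} a) and \ref{trans} a). We have $\Delta(Z)=\Delta(T)$, and $\partial$ factors through the surjection $B(Z)^D\to B(T)^D$. So $\partial$ is onto by Lemma~\ref{torus}.

Let $z\in Z(\A)$ satisfy $\BM(z)=0$. Lemma~\ref{torus} gives $q(z)\in T(K)$, so $z$ is an adelic point of a fibre $V$ defined over $K$. It is orthogonal to $\Phi(V)$ by Proposition~\ref{trans} a). By Proposition~\ref{ss} c), $z\in\Gsc(\A)\cdot Z(K)$.

Let $\lambda\in B(Z)^D$ satisfy $\partial\lambda=0$. By Lemmas \ref{torus} and \ref{lift}, there is $z\in Z(\A)$ such that $\lambda-\BM(z)$ vanishes on $B(T)$, that is, lies in $\Phi^D$. Fix a place $w$, and let $V$ be the fibre of $q$ through $z_w$, which is defined over $K_w$. By (B3) and Proposition~\ref{trans} a), $\Phi$ injects into $\Phi(V)$. Extend $\lambda-\BM(z)$ to $\Phi(V)$. By Proposition~\ref{ss} b), the extension is $\gamma\mapsto\gamma(z'_w)-\gamma(z_w)$ for some $z'_w\in V(K_w)$. Replacing $z_w$ by $z'_w$ gives $\BM(z)=\lambda$.

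\medskip

\emph{Step 2: exactness at $\Delta(X)$ and $B(X)^D$.}
Proposition~\ref{trans} b) and \eqref{dict} give an exact sequence $0\to B(X)\to B(Z)\xrightarrow{r}B(P)$. The units of $X$ are the $P$-invariant units of $Z$, so $0\to U(X)\to U(T)\xrightarrow{j^*}U(P)$ is exact too. Since $\Q/\Z$ and $\wh\Z/\Z$ are divisible, we get a diagram with exact rows
$$
\begin{CD}
B(P)^D @>{r^D}>> B(Z)^D @>>> B(X)^D @>>> 0\\
@V{\partial}VV @V{\partial}VV @V{\partial}VV\\
\Delta(P) @>{j_*}>> \Delta(T) @>>> \Delta(X) @>>> 0.
\end{CD}
$$
It commutes because $r$ extends $j^*$. The first two vertical maps are onto, hence so is the third. By the snake lemma, an element of $B(X)^D$ killed by $\partial$ lifts to an element of $B(Z)^D$ killed by $\partial$. By Step 1 this lift is $\BM(z)$ for some $z\in Z(\A)$, so the given element is $\BM(\pi(z))$.

\medskip

\emph{Step 3: exactness at $X(\A)$.}
Suppose $\BM(x)=0$, and lift $x$ to $z\in Z(\A)$. Then $\BM(z)=r^D(\lambda)$ for some $\lambda\in B(P)^D$. We claim that $\lambda$ can be chosen with $\partial\lambda=0$.

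We have $j_*(\partial\lambda)=\partial\BM(z)=0$. By Lemma~\ref{torus} and the flatness of $\wh\Z/\Z$, we can write $\partial\lambda=\sum_i\nu_i\otimes a_i$, where $a_i\in\wh\Z/\Z$ and the cocharacters $\nu_i:\Gm\to P$ satisfy $j\circ\nu_i=1$. Let $n$ be the order of $\Phi$. By Lemma~\ref{torus} there are $\sigma_i\in B(\Gm)^D$ with $\partial\sigma_i=a_i/n$. Put $\lambda_0=n\sum_i\nu_{i*}\sigma_i$, so that $\partial\lambda_0=\partial\lambda$. For $\gamma\in B(Z)$ we have $n\gamma\in B(T)$, whence
$$\lambda_0(r(\gamma))=\sum_i\sigma_i\big(\nu_i^*j^*(n\gamma)\big)=0.$$
Thus $r^D(\lambda_0)=0$, and replacing $\lambda$ by $\lambda-\lambda_0$ proves the claim.

Lemma~\ref{torus} now gives $\lambda=\BM(t)$ with $t\in P(\A)$. By Proposition~\ref{trans} b),
$$\BM(t^{-1}z)=\BM(z)-r^D(\lambda)=0.$$
By Step 1, $t^{-1}z\in\Gsc(\A)\cdot Z(K)$. Applying $\pi$ gives $x\in\Gsc(\A)\cdot X(K)$.
\end{proof}

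\begin{rema}\label{counter}
In the July 2021 version of \cite{DH1}, the inclusion $X(\A)^{\Br X}\subset\Gsc(\A)\cdot X(K)$ is stated as an equality. It can be strict, because $\Gsc$ has non-constant Brauer classes of order $p$.

Take $K=\mathbf F_p(t)$ and $X=G=\mathrm{SL}_2$, so that $\Gsc(\A)\cdot X(K)=X(\A)$. Let $f$ be the upper right matrix entry. Let $\alpha\in\Br X$ be the cyclic algebra defined by the \'etale cover $y^p-y=f$ and the constant $t$. Consider the adelic point equal to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ at the place $t=0$ and to the identity elsewhere. At $t=0$, the equation $y^p-y=1$ defines the unramified extension of degree $p$ and $t$ is a uniformizer, so $\alpha$ has non-zero invariant. All other invariants vanish. This point is therefore not orthogonal to $\Br X$.
\end{rema}

\end{document}
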